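\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\from}{\colon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The derivation problem for Beurling algebras]
{The derivation problem and 2-weak amenability for non-commutative
Beurling algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

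\subjclass{Primary 43A20, 47B47; Secondary 22D40, 46H25.}
\keywords{Beurling algebras, derivation problem, 2-weak amenability,
cocycles, random walks, inner amenability}

\begin{document}

\begin{abstract}
Let $G$ be a locally compact group, and let $\om\geq 1$ be a weight on $G$,
assumed symmetric unless $G$ is discrete. We prove that every bounded
derivation from $L^1_\om(G)$ into $M_\om(G)$ is implemented by a bounded
measure on $G$. This extends Losert's theorem to Beurling algebras, with no
restriction on the growth of the weight. The measure need not belong to
$M_\om(G)$. For polynomial and subexponential weights on a finitely generated
group, we show that all derivations are inner precisely when conjugation has
a spectral gap. For weights of slow growth, the same condition characterizes
2-weak amenability.
\end{abstract}

\maketitle

A linear map $D$ from a Banach algebra $A$ into a Banach $A$-bimodule $X$ is a
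{\it derivation} if $D(ab)=aD(b)+D(a)b$, and it is {\it inner} if it has the
form $a\mapsto xa-ax$ for some $x\in X$. All derivations in this paper are
assumed to be bounded. Following Dales, Ghahramani and Gr{\o}nb{\ae}k
\cite{DGG}, we call $A$ {\it $n$-weakly amenable} when every derivation into
its $n$-th dual $A^{(n)}$ is inner. The case $n=1$ is weak amenability.

For the group algebra of a locally compact group $G$, these properties are
understood. Johnson proved that $L^1(G)$ is weakly amenable \cite{J1}. The
{\it derivation problem}, which asks whether all derivations from $L^1(G)$
into $M(G)$ are inner, was solved affirmatively by Losert \cite{L}, and a
short proof through a fixed point theorem was found by Bader, Gelander and
Monod \cite{BGM}. It follows from Losert's work that $L^1(G)$ is $n$-weakly
amenable for every $n$ \cite{CGZ}; free groups had been treated earlier in
\cite{J2}.

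For a Beurling algebra $L^1_\om(G)$, most of what is known concerns abelian
groups. There the algebra has no non-zero derivation into itself, by the
Singer--Wermer theorem. Weak amenability was characterized by Zhang \cite{Z},
after the work in \cite{BCD}, \cite{Gr} and \cite{S}, and 2-weak amenability
was studied in \cite{DL}, \cite{GZ}, \cite{S} and \cite{Z}. For instance,
Samei showed that a polynomial weight of degree $\alpha$ on a non-compact,
compactly generated abelian group gives a 2-weakly amenable algebra exactly
when $\alpha<1$ \cite[Theorem 7.1]{S}.

Weak amenability in the non-abelian case is considered in \cite{SZ}, among
other places, but the questions of even order have remained open. Zhang
\cite[Section 5, Problem 2]{Z} poses the derivation problem for $L^1_\om(G)$,
remarks that Losert's method does not seem to reach it, and asks when
$L^1_\om(G)$ is 2-weakly amenable. The difficulty is the following. A
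derivation $D$ gives a cocycle $b\from G\to M_\om(G)$ for the action of $G$ by
conjugation. This action need not be uniformly bounded on $M_\om(G)$, and the
obvious estimate for $b$ is only
$\|b(g)\|_\om\leq\|D\|\om(g)\om(g^{-1})$. Thus the fixed point theorems do not
apply directly when $\om(g)\om(g^{-1})$ is unbounded.

The main purpose of this paper is to prove that $b$ is nevertheless bounded in
the {\it unweighted} norm. This gives the following weighted form of Losert's
theorem (Theorem \ref{T:main}). {\it Let $\om\geq1$ be a weight on a locally
compact group $G$, and suppose that $\om$ is symmetric or that $G$ is
discrete. Then every derivation $D\from L^1_\om(G)\to M_\om(G)$ has the form}
$$Df=\mu*f-f*\mu,\qquad \mu\in M(G),\quad \|\mu\|\leq 148\,\|D\|.$$
In particular, $D$ extends to $L^1(G)$. In general $\mu$ satisfies no better
moment condition (Remark \ref{R:sharp}), so the derivation problem in its
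literal form, with $\mu\in M_\om(G)$, has a negative answer.

In Section \ref{S:skew}, we represent $b$ by a measure-preserving action in
which $\|b(g)\|$ is the measure of $U\sd gU$ for a fixed set $U$. In Section
\ref{S:sym}, we bound this measure for symmetric weights. Each point of
$U\sd gU$ carries a group element $x$, and the point also lies in $U\sd xgU$
or in $U\sd x^{-1}gU$. If $\|b(g)\|$ is large, then the weight must have a
strict local maximum at $g$ along most of the lines $\{x^kg\}_{k\in\Z}$.
Neighbours on a line cannot both be such maxima, and we exploit this by
inserting $x^{\pm1}$ into a random word. Section \ref{S:disc} gives a
different argument for discrete groups which needs no symmetry. The main
theorem and its first consequences are in Section \ref{S:main}.

The remaining sections deal with a class of weights containing the polynomial
and subexponential ones. In Section \ref{S:inner}, we show that, for a
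finitely generated group, all derivations of $\ell^1_\om(G)$ are inner if and
only if conjugation has a spectral gap. There is a similar criterion for
compactly generated groups with compact amenable radical. In Section
\ref{S:2wa}, we prove that the spectral gap is necessary for 2-weak
amenability, and that it is sufficient if the weight grows slowly. Section
\ref{S:poly} draws the conclusions for polynomial weights of degree
$\alpha>0$. On an infinite, finitely generated amenable group, the algebra is
2-weakly amenable only when the centre has finite index and $\alpha<1$. On a
free group the condition is $\alpha<1$, and on a Kazhdan group there is no
condition at all.

We do not know whether the main theorem holds for every non-symmetric weight
on a non-discrete group. Our results on 2-weak amenability are confined to
finitely generated groups.

\section{Preliminaries}\label{S:prelim}

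Let $G$ be a locally compact group with identity $e$ and left Haar measure
$dg$. In this paper a {\it weight} is a continuous function
$\om\from G\to[1,\infty)$ such that $\om(e)=1$ and $\om(gh)\leq\om(g)\om(h)$.
It is {\it symmetric} if $\om(g^{-1})=\om(g)$ for all $g$. We write $\|\mu\|$
for the norm in $M(G)$, and $M_\om(G)$ for the convolution algebra of those
measures for which $\|\mu\|_\om=\int\om\,d|\mu|<\infty$. Its absolutely
continuous elements form the {\it Beurling algebra} $L^1_\om(G)$, denoted by
$\ell^1_\om(G)$ when $G$ is discrete. We put
$$g\cdot\mu=\delta_g*\mu*\delta_{g^{-1}},\qquad \ad_\mu(f)=\mu*f-f*\mu,$$
and we call $\mu$ {\it central} if $g\cdot\mu=\mu$ for all $g\in G$.

If $G$ acts linearly on a Banach space, a {\it cocycle} is a map $b$ from $G$
into that space with $b(gh)=b(g)+g\cdot b(h)$. It is a {\it coboundary} if
$b(g)=\xi-g\cdot\xi$ for some vector $\xi$. We shall use the following results
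from \cite{L} and \cite[Theorem A, Corollaries B and D]{BGM}.

\begin{thm}\label{T:BGM}
Let a group $G$ act by linear isometries on an $L^1$-space, for example on
$M(G)$ by conjugation. A bounded cocycle $b$ has the form
$b(g)=\xi-g\cdot\xi$ with $\|\xi\|\leq\sup_g\|b(g)\|$. If $G$ is a discrete
group with Kazhdan's property {\rm (T)}, then every cocycle is a coboundary.
\end{thm}

\begin{defn}
An {\it $\om$-cocycle with bound $C$} is a weak$^*$ continuous cocycle
$b\from G\to M(G)$ such that
\begin{equation}\label{E:bound}
\int_G\om(xg)\,d|b(g)|(x)\leq C\om(g)\qquad(g\in G).
\end{equation}
\end{defn}

Since $\om(x)\leq\om(xg)\om(g^{-1})$, such a cocycle satisfies
\begin{equation}\label{E:local}
\|b(g)\|\leq\|b(g)\|_\om\leq C\om(g)\om(g^{-1}).
\end{equation}
Its real and imaginary parts are again $\om$-cocycles with bound $C$.

A derivation $D\from L^1_\om(G)\to M_\om(G)$ extends to a derivation
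$\tilde D$ of $M_\om(G)$; see \cite[Theorem 2.9.53]{D} and
\cite[Theorem 7.14]{DL}. The map $g\mapsto\tilde D\delta_g$ is weak$^*$
continuous, $\|\tilde D\delta_g\|_\om\leq\|D\|\om(g)$, and
$Df=\int f(g)\tilde D\delta_g\,dg$. Therefore
$$b_D(g)=(\tilde D\delta_g)*\delta_{g^{-1}}$$
is an $\om$-cocycle with bound $\|D\|$. If $b_D(g)=\mu-g\cdot\mu$ with
$\mu\in M(G)$, then $D=\ad_\mu$. Conversely, if $g\mapsto\mu-g\cdot\mu$
satisfies \eqref{E:bound}, then $\ad_\mu$ is a derivation of $L^1_\om(G)$ of
norm at most $C$.

For second countable groups, the next lemma is a case of the theorem on
amenable invariant random subgroups in \cite{BDL}. We include a direct proof,
by an exchangeability argument of Choquet--Deny type.

\begin{lem}\label{L:central}
The support of a central probability measure $\tau$ generates a closed normal
subgroup $N$ which is amenable.
\end{lem}

\begin{proof}
Normality is clear. Let $N$ act continuously and affinely on a non-empty
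compact convex subset of a locally convex space. The continuous affine map
$z\mapsto\int xz\,d\tau(x)$ has a fixed point $z$. Let $\ell$ be a continuous
real linear functional, and put $\phi(g)=\ell(gz)$ for $g\in N$. Then
$\phi(g)=\int\phi(gx)\,d\tau(x)$. Thus, if $x_1,x_2,\dots$ are independent
with law $\tau$, then $M_n=\phi(x_1\cdots x_n)$ is a bounded martingale. For
fixed $g$, the elements $gx_n$ and $x_ng$ have the same law. Conditioning on
$x_1$, we get
$$\E|\phi(x_1)-\phi(e)|\leq\E|\phi(x_1x_2\cdots x_n)-\phi(x_2\cdots x_n)|
=\E|M_n-M_{n-1}|\to0.$$
Hence $\ell(xz)=\ell(z)$ for all $x\in\supp\,\tau$ and all $\ell$, and so $N$
fixes $z$.
\end{proof}

\section{Skew products and random walks}\label{S:skew}

In this section, $G$ is second countable. The first lemma is an affine version
of Maharam's skew product. For closely related descriptions of isometric
actions on $L^p$-spaces, see \cite{CDH} and \cite{MS}.

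\begin{lem}\label{L:skew}
Let $G$ act on a standard Borel space $X$ with a quasi-invariant probability
measure $m$. Regard the real space $L^1(X,m)$ as a space of measures, and let
$b\from G\to L^1(X,m)$ be a norm-continuous cocycle. Put $Y=X\times\R$,
$\lambda=m\times dt$ and $U=X\times(-\infty,0)$. Then the action lifts to a
Borel action on $Y$ such that:\\
{\rm (i)} $\lambda$ is invariant, and each $g\in G$ maps fibres to fibres by
increasing affine maps;\\
{\rm (ii)} for each $g\in G$, the projection $Y\to X$ carries
$(1_{gU}-1_U)\lambda$ to $b(g)$, and $\lambda|_{U\sd gU}$ to $|b(g)|$.
\end{lem}

\begin{proof}
Choose jointly Borel densities $J(g,\cdot)>0$ of $g\cdot m$ and $c(g,\cdot)$
of $b(g)$ with respect to $m$. Let $\alpha(g,x)$ be the affine map
$t\mapsto J(g,gx)t+c(g,gx)$. The chain rule and the cocycle identity give
$\alpha(gh,x)=\alpha(g,hx)\alpha(h,x)$ for all $g,h$ and almost all $x$. By
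\cite[Theorem B.9]{Zi}, we may change each $\alpha(g,\cdot)$ on a null set so
that $\alpha$ remains Borel and this identity holds everywhere. Define
$g(x,t)=(gx,\alpha(g,x)t)$. The factor $J$ makes $\lambda$ invariant, and
$gU=\{(x,t): t<c(g,x)\}$ up to a null set. This gives (ii).
\end{proof}

We call a probability measure $\nu$ on $G$ {\it admissible} if
$\nu\geq\phi\,dg$ for some continuous function $\phi>0$. For such a measure we
write
$$\nu_n=\frac1n\sum_{i=0}^{n-1}\nu^{*i}.$$
The following lemma produces the bound for a cocycle in both of our main
arguments. It rests on the fact that a weight which is bounded below cannot
keep decreasing along a random walk.

\begin{lem}\label{L:drift}
Let $b$ be a norm-continuous $\om$-cocycle with bound $C$, and let $q$ be a
positive measure on $G$ with compact support. Suppose that
$$\lim_{n\to\infty}\int_G\|(q-|b(g)|)^+\|\,d\nu_n(g)=0$$
for every admissible $\nu$. Then $\|q\|\leq C$.
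\end{lem}

\begin{proof}
Put $u=\log\om\geq0$, and assume that $a=\|q\|>0$. Choose a probability
measure $\sigma$ with a continuous, strictly positive density such that
$\int u\,d\sigma<\infty$. For $0<\ep<1$, the measure
$\nu=(1-\ep)q/a+\ep\sigma$ is admissible, and $u$ is integrable for all of its
powers. By \eqref{E:bound},
$$\int_G\frac{\om(xg)}{\om(g)}\,dq(x)\leq
C+\Big(\max_{\supp\,q}\om\Big)\|(q-|b(g)|)^+\|.$$
The difference $u(xg)-u(g)$ is at most $\om(xg)/\om(g)-1$, and it is also at
most $u(x)$. We use the first estimate for $q$ and the second for $\sigma$.
This gives
\begin{align*}
0\leq\frac1n\int u\,d\nu^{*n}&=\iint(u(xg)-u(g))\,d\nu(x)\,d\nu_n(g)\\
&\leq(1-\ep)\Big(\frac Ca-1\Big)+\ep\int u\,d\sigma+o(1).
\end{align*}
Letting $n\to\infty$ and then $\ep\to0$, we obtain $a\leq C$.
\end{proof}

\section{Symmetric weights}\label{S:sym}

Until Theorem \ref{T:sym}, we assume that $G$ is second countable, that $\om$
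is symmetric, and that $b\neq0$ is a real, norm-continuous $\om$-cocycle with
bound $C$.

Let $(g_j)$ be dense in $G$, and let $m$ be a probability measure equivalent
to $\sum_j2^{-j}|b(g_j)|/(1+\|b(g_j)\|)$. By continuity, every $b(g)$ is
absolutely continuous with respect to $m$. The same is then true of
$g\cdot b(g_j)=b(gg_j)-b(g)$, and so $m$ is quasi-invariant under conjugation.
Let $Y$, $\lambda$ and $U$ be given by Lemma \ref{L:skew} with $X=G$. For
$y=(x,t)\in Y$, write $x_y=x$. Thus $x_{gy}=gx_yg^{-1}$ and
$\|b(g)\|=\lambda(U\sd gU)$.

Inequality \eqref{E:bound} says that
$\int_{U\sd gU}\om(x_yg)\,d\lambda\leq C\om(g)$. If we apply it to $g^{-1}$
and replace $y$ by $g^{-1}y$, we get
$\int_{U\sd gU}\om(g^{-1}x_y)\,d\lambda\leq C\om(g^{-1})$. Since $\om$ is
symmetric, it follows that
\begin{equation}\label{E:two}
\int_{U\sd gU}\big(\om(x_yg)+\om(x_y^{-1}g)\big)\,d\lambda(y)\leq2C\om(g)
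\qquad(g\in G).
\end{equation}
For $y\in Y$, define
\begin{align*}
\Sigma_y&=\{g\in G: y\in U\sd gU\},\\
\Sigma_y'&=\{g\in\Sigma_y:\max(\om(x_yg),\om(x_y^{-1}g))\geq\om(g)\}.
\end{align*}

\begin{lem}\label{L:peak}
{\rm (i)} For every $y\in Y$, we have
$\Sigma_y\subseteq\Sigma_y'\cup x_y\Sigma_y'\cup x_y^{-1}\Sigma_y'$.\\
{\rm (ii)} For every probability measure $p$ on $G$, we have
$\int_Yp(\Sigma_y')\,d\lambda(y)\leq2C$.
\end{lem}

\begin{proof}
(i) Put $x=x_y$. Since $x$ commutes with itself, it maps the fibre
$\{x\}\times\R$ to itself by an increasing map. Hence $(x^{-k}y)_{k\in\Z}$ is
a monotone sequence in this fibre. Each $gU$ meets the fibre in a half-line,
and so $k\mapsto1_{x^kgU}(y)$ is monotone. Consequently, if $g\in\Sigma_y$,
then $g'\in\Sigma_y$ for at least one of $g'=xg$ and $g'=x^{-1}g$. If moreover
$g\notin\Sigma_y'$, then $\om(g')<\om(g)$, and therefore $g'\in\Sigma_y'$.

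(ii) By \eqref{E:two}, $\lambda\{y:g\in\Sigma_y'\}\leq2C$ for each $g$. Now
apply Fubini's theorem.
\end{proof}

A Borel set $B\subseteq Y$ will be called {\it invariant} if
$\lambda(B\sd gB)=0$ for all $g$. Let $Y_0$ be the essential union of the
invariant sets of finite measure, and let $Y_1=Y\setminus Y_0$. Since
$\lambda$ is $\sigma$-finite, $Y_0$ is the union of an increasing sequence of
such sets. We treat the two parts separately.

\begin{prop}\label{P:finite}
For every $h\in G$, we have $\lambda(Y_0\cap(U\sd hU))\leq12C$.
\end{prop}

\begin{proof}
Let $B$ be invariant with $0<\lambda(B)<\infty$, and put
$\psi(g)=\lambda(B\cap(U\sd gU))$. The image of $\lambda|_B$ under
$y\mapsto x_y$ is a finite central measure. By Lemma \ref{L:central}, it is
carried by a closed amenable subgroup. Given $\ep>0$, Reiter's condition for
this subgroup provides a probability measure $p$ such that
$$\int_B\|\delta_{x_y}*p-p\|\,d\lambda(y)<\ep.$$
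By Lemma \ref{L:peak},
$$\int_G\psi\,dp=\int_Bp(\Sigma_y)\,d\lambda\leq
\int_B\big(3p(\Sigma_y')+2\|\delta_{x_y}*p-p\|\big)\,d\lambda\leq6C+2\ep.$$
The same estimate holds with $p*\delta_h$ in place of $p$. The invariance of
$B$ gives $\psi(h)\leq\psi(g)+\psi(gh)$ for all $g$. Integrating against $p$,
we get $\psi(h)\leq12C+4\ep$, and the result follows.
\end{proof}

For a probability measure $p$ on $G$ and a bounded Borel function $F$ on $Y$,
put
$$F_p(y)=p\{g:y\in gU\},\qquad(gF)(y)=F(g^{-1}y),\qquad
p*F=\int_GgF\,dp(g).$$
Then $p'*F_p=F_{p'*p}$. Let $\K$ be the weak$^*$ closure of the set of all
$F_p$ in $L^\infty(Y_1,\lambda)$. It is compact and convex, and each operator
$F\mapsto p*F$ is weak$^*$ continuous on it. The next proposition is the key
step.

\begin{prop}\label{P:limit}
There is an invariant set $W\subseteq Y_1$ such that, for every admissible
$\nu$, we have $F_{\nu_n}\to1_W$ weak$^*$ in $L^\infty(Y_1,\lambda)$.
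\end{prop}

\begin{proof}
Let $\nu$ be admissible, and let $F\in\K$ satisfy $\nu*F=F$. We shall show
that $F$ is the indicator function of an invariant set.

Fix a probability measure $\rho$ with a continuous, compactly supported
density. Let $\delta>0$, and let $Q\subseteq Y_1$ be a Borel set of finite
measure on which $\delta\leq\rho*F\leq1-\delta$. Suppose also that there is a
compact symmetric set $L\ni e$ with $x_y\in L$ for all $y\in Q$. We claim that
$\lambda(Q)=0$.

Since $\nu$ is admissible, there is $\kappa>0$ such that
$\delta_x*\rho\leq\kappa\nu$ for all $x\in L$. Let $s_1,s_2,\dots$ be
independent with law $\nu$, and put $w_0=e$ and $w_i=s_1\cdots s_i$. For
$y\in Y_1$, put $y_i=w_i^{-1}y$, and let $T_y\leq\infty$ be the least $i\geq0$
with $y_i\in Q$. Given $n\geq1$ and a probability measure $p$, define
$$P=\nu^{*n}*p,\qquad
P_y=\sum_{i<n}\E\big[1_{\{T_y=i\}}\delta_{w_i}\big]*\rho*\nu^{*(n-i-1)}*p.$$
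In words, $P_y$ is obtained by drawing from $\rho$ the step that follows the
first visit to $Q$. On the event $\{T_y=i\}$ we have
$w_i^{-1}x_yw_i=x_{y_i}\in L$. Hence, on this event and for $k=0,\pm1$,
$$\delta_{x_y^k}*\delta_{w_i}*\rho=\delta_{w_i}*\delta_{x_{y_i}^k}*\rho
\leq\kappa\,\delta_{w_i}*\nu.$$
The event depends only on $s_1,\dots,s_i$, and so summing over $i$ gives
$$\delta_{x_y^k}*P_y\leq\kappa\,\E\big[1_{\{T_y<n\}}\delta_{w_n}\big]*p
\leq\kappa P.$$
By Lemma \ref{L:peak}, $P_y(\Sigma_y)\leq3\kappa P(\Sigma_y')$, and therefore
\begin{equation}\label{E:insert}
\int_{Y_1}P_y(\Sigma_y)\,d\lambda(y)\leq6\kappa C.
\end{equation}

For $H\in L^\infty(Y_1)$ with $0\leq H\leq1$, put
$$\Lambda_i(H)=\int_{Y_1}\E\big[1_{\{T_y=i\}}\,|1_U(y)-H(y_i)|\big]\,
d\lambda(y).$$
Here $|1_U(y)-H(y_i)|$ is $H(y_i)$ or $1-H(y_i)$, according as $y\notin U$ or
$y\in U$. Moreover, $y_i$ carries the restriction of $\lambda\times\PP$ to
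$\{T_y=i\}$ to a measure dominated by the finite measure $\lambda|_Q$. Thus
$\Lambda_i$ is well defined and weak$^*$ continuous. For every $w\in G$ and
every probability measure $p'$, we have
$(\delta_w*p')(\Sigma_y)=|1_U(y)-F_{p'}(w^{-1}y)|$. Hence \eqref{E:insert}
reads
$$\sum_{i<n}\Lambda_i\big(\rho*\nu^{*(n-i-1)}*F_p\big)\leq6\kappa C.$$
Now let $F_p$ tend weak$^*$ to $F$. Since $\nu*F=F$, we get
$$\delta\int_{Y_1}\PP(T_y<n)\,d\lambda(y)\leq\sum_{i<n}\Lambda_i(\rho*F)
\leq6\kappa C.$$
As $n$ is arbitrary, the function $h(y)=\PP(T_y<\infty)$ is integrable on
$Y_1$.

We have $(\nu*h)(y)=\PP(y_i\in Q\text{ for some }i\geq1)\leq h(y)$, and the two
sides have the same integral. So $\nu*h=h$. Since $h\in L^2(Y_1)$, this forces
$gh=h$ for $\nu$-almost every $g$. It then holds for every $g$, because $\nu$
has full support and the representation on $L^2$ is continuous. Therefore
$\{h=1\}$ is an invariant subset of $Y_1$ of finite measure, and so it is
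null. It contains $Q$, which proves the claim.

The set $\{0<\rho*F<1\}$ is a countable union of sets such as $Q$. Hence
$\rho*F$ is an indicator function. As it is an average of the functions
$0\leq gF\leq1$, we have $gF=\rho*F$ for $\rho$-almost every $g$. By weak$^*$
continuity, this holds for all $g\in\supp\,\rho$. The support of $\rho$ can be
made to contain $e$ and any given element. Thus $F$ is the indicator function
of an invariant set.

Finally, $\|\nu*\nu_n-\nu_n\|\leq2/n$, so every weak$^*$ cluster point of
$(F_{\nu_n})$ is fixed by $\nu$ and has the form $1_W$ with $W$ invariant. Let
$1_{W'}$ be another such cluster point, possibly for a different admissible
measure. Then $(1_W+1_{W'})/2$ lies in $\K$ and is fixed by $\nu$. It is
therefore an indicator function, and so $W=W'$ up to a null set.
\end{proof}

\begin{prop}\label{P:14}
For every $g\in G$, we have $\|b(g)\|\leq14C$.
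\end{prop}

\begin{proof}
Let $W$ be as above, and let $Q\subseteq Y_1\cap(U\sd W)$ be a Borel set of
finite measure on which $x_y$ stays in a compact set. Let $q$ be the image of
$\lambda|_Q$ in $G$. By Lemma \ref{L:skew}(ii),
$\|(q-|b(g)|)^+\|\leq\lambda(Q\setminus(U\sd gU))$. Since $1_W=1-1_U$ on $Q$,
Proposition \ref{P:limit} gives
$$\int_G\lambda(Q\setminus(U\sd gU))\,d\nu_n(g)
=\int_Q|1_W-F_{\nu_n}|\,d\lambda\to0$$
for every admissible $\nu$. By Lemma \ref{L:drift}, $\lambda(Q)\leq C$. Hence
$\lambda(Y_1\cap(U\sd W))\leq C$. As $W$ is invariant, it follows that
$\lambda(Y_1\cap(U\sd gU))\leq2C$. Proposition \ref{P:finite} accounts for the
rest of $Y$.
\end{proof}

We now remove the standing assumptions.

\begin{thm}\label{T:sym}
Let $\om$ be a symmetric weight on a locally compact group $G$, and let $b$ be
a real $\om$-cocycle with bound $C$. Then $\|b(g)\|\leq74C$ for all $g\in G$.
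\end{thm}

\begin{proof}
Fix $g_0\in G$. There is an open $\sigma$-compact subgroup $H$ which contains
$g_0$ and carries $b(g_0)$. The map $h\mapsto b(h)|_H$ is an $\om|_H$-cocycle
with bound $C$. So we may assume that $G$ is $\sigma$-compact.

By the Kakutani--Kodaira theorem \cite[Theorem 8.7]{HR}, each neighbourhood of
$e$ contains a compact normal subgroup $K$ such that $G/K$ is second
countable. Let $\bar b(g)$ be the image of $b(g)$ in $M(G/K)$. The restriction
of $\bar b$ to $K$ is a bounded additive map, so it vanishes, and $\bar b$
descends to $G/K$. The function $\bar\om(gK)=\min_{k\in K}\om(gk)$ is a
symmetric weight. Applying \eqref{E:bound} at a point of $gK$ where the
minimum is attained, we see that $\bar b$ is an $\bar\om$-cocycle with bound
$C$. Also $\|\bar b(g_0)\|\to\|b(g_0)\|$ as the neighbourhood shrinks, because
continuous functions of compact support are uniformly continuous. So we may
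assume that $G$ is second countable.

Choose a continuous probability density $\phi$ with compact support on which
$\om\leq\sqrt2$, and put $\mu_0=\int\phi(k)b(k)\,dk$, a weak$^*$ integral. By
\eqref{E:local}, $\|\mu_0\|_\om\leq2C$. Therefore
$$b'(g)=b(g)+g\cdot\mu_0-\mu_0=\int_G\big(\phi(g^{-1}k)-\phi(k)\big)b(k)\,dk$$
is a real $\om$-cocycle with bound $5C$. The second expression shows that it
is norm-continuous. By Proposition \ref{P:14}, $\|b'(g_0)\|\leq70C$, and so
$\|b(g_0)\|\leq74C$.
\end{proof}

\section{Discrete groups}\label{S:disc}

On a discrete group, a cocycle can be studied one conjugacy class at a time.
This point of view is developed in \cite{AMS} and \cite{Ar}, and the first
step below is of the kind used there. The later steps show that the resulting
function is summable on the infinite classes, and control the finite ones.

\begin{thm}\label{T:disc}
Let $\om$ be any weight on a discrete group $G$, and let $b$ be a real
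$\om$-cocycle with bound $C$. Then $\|b(g)\|\leq4C$ for all $g\in G$.
\end{thm}

\begin{proof}
As in the preceding proof, we may assume that $G$ is countable.

{\it Step 1.} By \eqref{E:bound}, $|b(g)(x)|\leq C\om(x^{-1})$ for all $g$ and
$x$. The map $g\mapsto b(g)(x)$ is additive on the centralizer of $x$, so it
vanishes there. Choose one element $x$ in each conjugacy class, and put
$f(g^{-1}xg)=-b(g)(x)$. The cocycle identity shows that $f$ is well defined
and that
$$b(g)(z)=f(z)-f(g^{-1}zg)\qquad(g,z\in G).$$
The function $f$ is bounded on each class.

{\it Step 2.} We show that $f$ has a limit at infinity along each infinite
class $O$. Suppose not, and choose $\beta^-<\beta^+$ strictly between its
lower and upper limits. Fix $x\in O$. We construct finite sets $P_j$ and
$Z_j$, starting with $P_0=\{e\}$ and $Z_0=\emptyset$. For each $a\in G$, we
have $f(aza^{-1})-f(z)\to0$ as $z\to\infty$, since $b(a^{-1})$ is summable.
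Hence there are $v_j^+,v_j^-\in G$ such that, for all $a\in P_{j-1}$, the
elements $z^\pm=av_j^\pm x(av_j^\pm)^{-1}$ lie outside $Z_{j-1}$ and satisfy
$$f(z^+)>\beta^+,\qquad f(z^-)<\beta^-.$$
Add these elements to $Z_{j-1}$ to obtain $Z_j$. They are conjugate to $x$, so
there is $N_j\geq1$ such that $\om(z^{-N_j})^{1/N_j}\leq2\om(x^{-1})$ for each
of them. Put $P_j=\{av_j^\pm x^k:a\in P_{j-1},\ 0\leq k<N_j\}$.

Choose signs $\ep_j$ and integers $0\leq k_j<N_j$ uniformly and independently,
and put
$$g=v_1^{\ep_1}x^{k_1}\cdots v_n^{\ep_n}x^{k_n}.$$
Write $g=a_jx^{k_j}r_j$, where $a_j$ is the initial part of this word ending
with $v_j^{\ep_j}$, and let $z_j=a_jxa_j^{-1}$. The elements $z_1,\dots,z_n$
are distinct, and
$$b(g)(z_j)=f(z_j)-f(r_j^{-1}xr_j).$$
This number does not depend on $k_j$. Its second term does not depend on
$\ep_j$ either, so the average of $|b(g)(z_j)|$ over $\ep_j$ is at least
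$(\beta^+-\beta^-)/2$. Multiplying $g$ on the left by $z_j$ raises $k_j$ by
one. By the inequality of arithmetic and geometric means, the average of
$\om(z_jg)/\om(g)$ over $k_j$ is at least
$$\left(\frac{\om(z_j^{N_j}a_jr_j)}{\om(a_jr_j)}\right)^{1/N_j}
\geq\om(z_j^{-N_j})^{-1/N_j}\geq\frac1{2\om(x^{-1})}.$$
Thus \eqref{E:bound} gives
$$C\geq\sum_{j=1}^n\E\Big[|b(g)(z_j)|\frac{\om(z_jg)}{\om(g)}\Big]
\geq\frac{n(\beta^+-\beta^-)}{4\om(x^{-1})},$$
which is false for large $n$.

{\it Step 3.} Subtracting constants, we may assume that $f$ tends to zero
along each infinite class $O$. Let $\nu$ be admissible. A vector in
$\ell^2(O)$ that is fixed by $\nu$ is invariant under conjugation, and hence
is zero. By the mean ergodic theorem, $\nu_n\{g:g^{-1}xg=z\}\to0$ for all
$x,z\in O$. It follows that $\int|f(g^{-1}xg)|\,d\nu_n(g)\to0$. Since
$|f(x)|-|b(g)(x)|\leq|f(g^{-1}xg)|$, Lemma \ref{L:drift} applies to the
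restriction of $|f|$ to any finite set of elements with infinite classes.
Thus the sum of $|f|$ over all infinite classes is at most $C$, and these
classes contribute at most $2C$ to $\|b(g)\|$.

{\it Step 4.} Let $L$ be a finite union of finite classes. Its centralizer $H$
is a normal subgroup of finite index. For $x\in L$, put $r(g,x)=|b(g)(x)|$,
and put $R(g)=\sum_{x\in L}r(g,x)$. These numbers depend only on the coset
$gH$, and $r(xg,x)=r(g,x)$. Fix $\kappa>\max R$. Consider the Markov chain
$(g_n)$ which moves from $g$ to $xg$ with probability $r(g,x)/\kappa$ and
otherwise stays at $g$. The induced chain on $G/H$ is doubly stochastic,
because $\sum_xr(x^{-1}g,x)=R(g)$. Let $g_0$ be uniformly distributed on a set
of coset representatives, and let $\bar R$ be the mean of $R$ over $G/H$. By
\eqref{E:bound} and the inequality $\log t\leq t-1$,
$$\E\log\om(g_{n+1})-\E\log\om(g_n)\leq(C-\bar R)/\kappa\qquad(n\geq0).$$
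Since $\log\om\geq0$, we must have $\bar R\leq C$. Averaging the inequality
$R(h)\leq R(g)+R(gh)$ over $g$ gives $R(h)\leq2C$. So the finite classes also
contribute at most $2C$.
\end{proof}

\section{The derivation problem}\label{S:main}

\begin{thm}\label{T:main}
Let $\om$ be a weight on a locally compact group $G$. Suppose that $\om$ is
symmetric or that $G$ is discrete. Then, for every derivation
$D\from L^1_\om(G)\to M_\om(G)$, there is $\mu\in M(G)$ such that
$\|\mu\|\leq148\|D\|$ and
$$Df=\mu*f-f*\mu\qquad(f\in L^1_\om(G)).$$
\end{thm}

\begin{proof}
Apply Theorem \ref{T:sym} or Theorem \ref{T:disc} to the real and imaginary
parts of $b_D$. This gives $\sup_g\|b_D(g)\|\leq148\|D\|$. By Theorem
\ref{T:BGM}, $b_D(g)=\mu-g\cdot\mu$ with $\mu$ as stated, and so
$D=\ad_\mu$.
\end{proof}

\begin{rem}\label{R:easy}
There is a much shorter proof, which needs no symmetry, when $G$ is
non-compact and $\om(xh)/\om(h)\to1$ as $h\to\infty$, uniformly for $x$ in
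compact sets. In that case \eqref{E:bound} gives
$\limsup_{h\to\infty}|b(h)|(L)\leq C$ for every compact $L$. The identity
$b(g)=b(gh)-g\cdot b(h)$ then yields $\|b(g)\|\leq2C$. This argument does not
apply to exponential weights, or to weights which oscillate at infinity.
\end{rem}

\begin{cor}
Let $G$ and $\om$ be as in Theorem \ref{T:main}. Every automorphism in the
identity component of the group of bounded automorphisms of $L^1_\om(G)$, with
its norm topology, is the restriction of an inner automorphism of $M(G)$.
\end{cor}

\begin{proof}
The identity component lies in the open subgroup generated by the
automorphisms $\theta$ with $\|\theta-\mathrm{id}\|<1$. For such $\theta$, the
operator $\log\theta$ is a derivation \cite[\S18]{BD}. Thus
$\log\theta=\ad_\mu$ with $\mu\in M(G)$, and $\theta f=e^\mu*f*e^{-\mu}$.
\end{proof}

Let $Z_\om$ denote the space of central measures in $M_\om(G)$, which is the
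kernel of $\mu\mapsto\ad_\mu$. If every derivation from $L^1_\om(G)$ into
$M_\om(G)$ is inner, then the open mapping theorem gives a constant $\kappa$
such that
\begin{equation}\label{E:open}
\dist_{M_\om(G)}(\mu,Z_\om)\leq\kappa\|\ad_\mu\|\qquad(\mu\in M_\om(G)).
\end{equation}
For discrete groups there is a converse, valid for all weights.

\begin{cor}
Let $\om$ be a weight on a discrete group $G$. Every derivation $D$ of
$\ell^1_\om(G)$ is a pointwise limit of derivations $\ad_{f_n}$, where $f_n$
has finite support and $\|\ad_{f_n}\|\leq\|D\|$. All derivations are inner if
and only if \eqref{E:open} holds, for some $\kappa$, for all finitely supported
$\mu$.
\end{cor}

\begin{proof}
Write $D=\ad_f$ with $f\in\ell^1(G)$, and put $f_n=\theta_n\circ f$, where
$\theta_n(z)=z(1-1/(n|z|))^+$ and $\theta_n(0)=0$. Then $f_n$ has finite
support. Since $\theta_n$ is $1$-Lipschitz on $\C$, we have
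$|f_n-g\cdot f_n|\leq|f-g\cdot f|$ pointwise. So $\|\ad_{f_n}\|\leq\|D\|$, and
$\ad_{f_n}\delta_g\to D\delta_g$ by dominated convergence. If \eqref{E:open}
holds for the $f_n$, then we can subtract central elements to make the
sequence bounded in $\ell^1_\om(G)$. Any pointwise cluster point of the new
sequence belongs to $\ell^1_\om(G)$ and implements $D$.
\end{proof}

\section{Inner derivations}\label{S:inner}

We now decide when the measure in Theorem \ref{T:main} can be chosen in
$M_\om(G)$, for weights of the kind considered in \cite[Section 7]{S}. From
here on, $G$ is non-compact and is generated by a compact symmetric
neighbourhood $S$ of $e$.

\begin{defn}
A weight $\om$ on $G$ is {\it moderate} if:\\
(M1) $\om(x)\to\infty$ as $x\to\infty$;\\
(M2) $\om(sxt)/\om(x)\to1$ as $x\to\infty$, uniformly for $s,t$ in compact
sets;\\
(M3) $\om(xy)/(\om(x)\om(y))\to0$ as $x,y\to\infty$.
\end{defn}

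Let $|x|$ be the word length on a finitely generated group, or the distance
from $e$ in a left-invariant Riemannian metric on a connected Lie group. If
$\varphi$ is concave, increasing and unbounded, with $\varphi(0)=0$ and
$\varphi(r)/r\to0$, then $e^{\varphi(|x|)}$ is moderate. This includes
$(1+|x|)^\alpha$ for $\alpha>0$, and $e^{c|x|^\alpha}$ for $c>0$ and
$0<\alpha<1$. By Remark \ref{R:easy}, the conclusion of Theorem \ref{T:main}
holds for every moderate weight.

Put $\partial\mu=\sup_{s\in S}\|s\cdot\mu-\mu\|$, and define $\partial_\om\mu$
in the same way using $\|\cdot\|_\om$. We say that probability measures
$\sigma_n$ are {\it asymptotically central at infinity} if
$\partial\sigma_n\to0$ and $\sigma_n(L)\to0$ for every compact set $L$.

\begin{lem}\label{L:moderate}
Let $\om$ be moderate, and put $\om_R=\min(\om,R)$ for $R\geq1$.\\
{\rm (i)} For each $\ep>0$, there is $\kappa$ such that, for all
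$\mu\in M(G)$ and all $R$,
$$\partial(\om_R|\mu|)\leq\partial_\om\mu+\ep\|\om_R\mu\|+\kappa\|\mu\|.$$
{\rm (ii)} If $(\sigma_n)$ is asymptotically central at infinity and
$\mu_n=\sigma_n/\om$, then $\|\ad_{\mu_n}\|\to0$.
\end{lem}

\begin{proof}
(i) For $s\in S$, we have
$$\|s\cdot(\om_R|\mu|)-\om_R|\mu|\|\leq\|s\cdot\mu-\mu\|_\om
+\int|\om_R(sxs^{-1})-\om_R(x)|\,d|\mu|(x).$$
By (M2), the integrand is at most $\ep\om_R(x)$ outside a compact set which
does not depend on $R$. On that set it is bounded independently of $R$.

(ii) Put $a_n(g)=\|\mu_n*\delta_g-\delta_g*\mu_n\|_\om/\om(g)$, so that
$\|\ad_{\mu_n}\|\leq\sup_ga_n(g)$. Given $\ep>0$, (M3) provides a compact set
$L$ such that, for $g\notin L$,
$$a_n(g)\leq\int\frac{\om(xg)+\om(gx)}{\om(x)\om(g)}\,d\sigma_n(x)
\leq2\ep+2\sigma_n(L).$$
For $g\in L$, we use instead
$$a_n(g)\leq\|\mu_n-g\cdot\mu_n\|_\om\leq\|\sigma_n-g\cdot\sigma_n\|
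+\int\Big|\frac{\om(gxg^{-1})}{\om(x)}-1\Big|\,d\sigma_n(x).$$
This tends to zero uniformly on $L$, by (M2) and because $L$ lies in a power
of $S$.
\end{proof}

\begin{thm}\label{T:inner-lc}
Let $\om$ be a moderate weight on a compactly generated group $G$ whose
amenable radical is compact. Then every derivation from $L^1_\om(G)$ into
$M_\om(G)$ is inner if and only if no sequence of probability measures on $G$
is asymptotically central at infinity.
\end{thm}

\begin{proof}
Suppose that there is no such sequence. Then there are $\gamma>0$ and a
compact set $L$ such that $\|\sigma\|\leq\gamma(\partial\sigma+\sigma(L))$ for
all positive $\sigma\in M(G)$. Let $D=\ad_\mu$ be a derivation, with
$\mu\in M(G)$. By \eqref{E:local}, $\partial_\om\mu<\infty$. Take
$\sigma=\om_R|\mu|$, and apply Lemma \ref{L:moderate}(i) with
$\ep=1/(2\gamma)$. We find that $\|\om_R\mu\|$ is bounded independently of
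$R$. Hence $\mu\in M_\om(G)$.

Conversely, let $(\sigma_n)$ be such a sequence, and put $\mu_n=\sigma_n/\om$.
By Lemma \ref{L:central}, all central measures are carried by the amenable
radical, which is compact. Thus the distance from $\mu_n$ to $Z_\om$ tends to
$1$. By Lemma \ref{L:moderate}(ii), \eqref{E:open} fails.
\end{proof}

For finitely generated groups, no assumption on the amenable radical is
needed.

\begin{defn}
A finitely generated group $G$ has a {\it conjugation gap} if there is
$\gamma>0$ such that, for every conjugacy class $O$ and every finite set
$B\subseteq O$,
\begin{equation}\label{E:gap}
\min(|B|,|O\setminus B|)\leq\gamma\sum_{s\in S}|sBs^{-1}\sd B|.
\end{equation}
\end{defn}

By Cheeger's inequality, this says that the conjugation representation on
$\ell^2(G)$ has a spectral gap on the orthogonal complement of its invariant
vectors. If $G$ is ICC, that is, if all classes other than $\{e\}$ are
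infinite, it says that $G$ is not inner amenable in the sense of Effros
\cite{E}. Applying \eqref{E:gap} to level sets, we obtain
\begin{equation}\label{E:poinc}
\|h\|_1\leq\gamma\sum_{s\in S}\|s\cdot h-h\|_1
\end{equation}
for every $h\geq0$ in $\ell^1(G)$ whose support contains at most half of each
finite class.

\begin{thm}\label{T:inner}
Let $\om$ be a moderate weight on a finitely generated group $G$. Then every
derivation of $\ell^1_\om(G)$ into itself is inner if and only if $G$ has a
conjugation gap.
\end{thm}

\begin{proof}
Suppose that $G$ has a conjugation gap. By Theorem \ref{T:main}, a derivation
has the form $\ad_f$ with $f\in\ell^1(G)$ and $\partial_\om f<\infty$. We may
assume that $f$ is real. On each finite class, subtract from $f$ a median of
its values. This does not change $\ad_f$ or increase $\|f\|_1$. Now
\eqref{E:poinc} applies to $h=\om_Rf^\pm$, and
$\partial_\om f^\pm\leq\partial_\om f$. Lemma \ref{L:moderate}(i), with
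$\ep=1/(2\gamma|S|)$, bounds $\|\om_Rf^\pm\|_1$ independently of $R$. Hence
$f\in\ell^1_\om(G)$.

Conversely, suppose that \eqref{E:gap} fails with $\gamma=n$ for a set
$B_n\subseteq O_n$. If $O_n$ is finite, we may replace $B_n$ by its complement
in $O_n$, and so we may assume that
$\sum_{B_n}\om\leq\sum_{O_n\setminus B_n}\om$. The set $B_n$ is neither empty
nor all of $O_n$, so the sum in \eqref{E:gap} is at least $1$, and $|B_n|>n$.
The uniform probability measures $\sigma_n$ on $B_n$ are therefore
asymptotically central at infinity. Put $\mu_n=\sigma_n/\om$. An element
$\tau\in Z_\om$ takes a constant value $t$ on $O_n$. If $O_n$ is infinite,
then $t=0$ and $\|\mu_n-\tau\|_\om\geq1$. If $O_n$ is finite, then
$$\|\mu_n-\tau\|_\om\geq1-|t|\sum_{B_n}\om+|t|\sum_{O_n\setminus B_n}\om
\geq1.$$
By Lemma \ref{L:moderate}(ii), \eqref{E:open} fails.
\end{proof}

\section{2-weak amenability}\label{S:2wa}

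In this section, $G$ is finitely generated, $\om$ is moderate,
$A=\ell^1_\om(G)$, and $k\geq1$. We first split off the part of $A^{(2k)}$
that lives at infinity, as is done for abelian groups in \cite{DL} and
\cite{S}.

Regard $c_0(G)$ as a subspace of $\ell^1(G)^{(2k-1)}$. Restriction to $c_0(G)$
is a projection of $\ell^1(G)^{(2k)}$ onto $\ell^1(G)$. Let $E$ be its kernel.
For $\phi\in\ell^\infty(G)$, let $M_\phi$ be multiplication by $\phi$ on
$\ell^1(G)$. Then $E$ is the intersection of the kernels of the rank-one band
projections $M_{1_{\{x\}}}^{(2k)}$. Thus $E$ is a band, and so it is an
$L^1$-space by Kakutani's theorem. Left and right translations act on $E$ by
lattice isometries, and hence so does conjugation.

\begin{prop}\label{P:split}
The algebra $A$ is $2k$-weakly amenable if and only if $G$ has a conjugation
gap and every cocycle $b\from G\to E$ with $\|b(g)\|=O(\om(g))$ is a
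coboundary.
\end{prop}

\begin{proof}
Identify $A$ with $\ell^1(G)$ by $f\mapsto\om f$. The operator
$f\mapsto\delta_g*f*\delta_h$ then becomes $M_\phi$ followed by a translation,
where $\phi(x)=\om(gxh)/\om(x)$. The adjoints of these operators preserve
$c_0(G)$, and so $A^{(2k)}=A\oplus E$ as bimodules. By (M2),
$\phi-1\in c_0(G)$, and so $M_\phi^{(2k)}$ is the identity on $E$. Thus the
point masses act on $E$ by the unweighted translations. Consequently
$D\mapsto(g\mapsto D(\delta_g)\cdot\delta_{g^{-1}})$ identifies the
derivations into $E$ with the cocycles in the statement, and inner derivations
with coboundaries. Theorem \ref{T:inner} deals with the summand $A$.
\end{proof}

For cocycles in Hilbert space, slow growth is known to be related to
approximation by coboundaries; see \cite{CTV}. We need a version for $L^1$.
If $G$ acts on a Banach space $V$, define $d\from V\to V^S$ by
$d\xi=(\xi-s\cdot\xi)_{s\in S}$, and give $V^S$ the sum norm.

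\begin{lem}\label{L:slow}
Let $G$ act by lattice isometries on a real $L^1$-space $V$. Let $b$ be a
cocycle, and put $\Psi(n)=\max_{|g|\leq n}\|b(g)\|$. Then $(b(s))_{s\in S}$
lies in the closure of the range of $d$ in each of the following cases:\\
{\rm (i)} $\liminf_n\Psi(n)/\sqrt n=0$;\\
{\rm (ii)} $\liminf_n\Psi(n)/n=0$ and $d$ is bounded below.
\end{lem}

\begin{proof}
We may assume that $b\neq0$, and pass to the closed invariant sublattice
generated by $b(G)$. It is separable, so it has the form $L^1(X,m)$ for a
standard probability space. Since $G$ is countable, the action comes from a
non-singular action on $X$. Let $Y$, $\lambda$ and $U$ be as in Lemma
\ref{L:skew}. For $h\in L^1(Y)$, put $\bar h(x)=\int h(x,t)\,dt$. The map
$h\mapsto\bar h$ is an equivariant contraction which preserves the norm of
positive functions, and it sends $1_{gU}-1_U$ to $b(g)$.

Let $\nu$ be uniform on $S$, and put $F_i=\nu^{*i}*1_U$ and
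$I_i=\int F_i(1-F_i)\,d\lambda$. Then $I_0=0$ and
$I_i\leq\|F_i-1_U\|_1\leq\Psi(i)$. Since $e\in S$,
$$I_{i+1}-I_i=\int\big(\nu*(F_i^2)-(\nu*F_i)^2\big)\,d\lambda
\geq\frac1{2|S|^2}\sum_{s\in S}\|sF_i-F_i\|_2^2.$$
Hence, for each $n$, there is $i<n$ such that $F=F_i$ satisfies
$$\eta:=\sum_{s\in S}\|sF-F\|_2^2\leq2|S|^2\Psi(n)/n.$$
Put $H=F(1-F)$. Then $\|H\|_2^2\leq I_i\leq\Psi(n)$. In case (ii) there is a
better estimate. If $\|\xi\|\leq\gamma\|d\xi\|$ on $V$, then taking
$\xi=\overline{H^2}$ gives
$$\|H\|_2^2\leq\gamma\sum_{s\in S}\|s(H^2)-H^2\|_1
\leq2\gamma\|H\|_2\sqrt{|S|\eta},$$
because $|sH-H|\leq|sF-F|$. So in that case
$\|H\|_2\leq2\gamma\sqrt{|S|\eta}$.

Let $\Phi(t)=3t^2-2t^3$. Since $\Phi'(t)=6t(1-t)$, we have
$$|\Phi(t')-\Phi(t)|\leq6|t'-t|\big(t(1-t)+|t'-t|\big)\qquad(t,t'\in[0,1]).$$
The function $\Phi(F)-1_U$ is integrable; let $\xi$ be its image in $L^1(X)$.
Then $b(s)-(\xi-s\cdot\xi)$ is the image of $s\Phi(F)-\Phi(F)$. Therefore
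$$\sum_{s\in S}\|b(s)-(\xi-s\cdot\xi)\|\leq6\|H\|_2\sqrt{|S|\eta}+6\eta.$$
The right side is $O(\Psi(n)/\sqrt n)$ in general, and it is $O(\Psi(n)/n)$ in
case (ii).
\end{proof}

\begin{thm}\label{T:2wa}
Let $\om$ be a moderate weight on a finitely generated group $G$, and put
$\om^\sharp(n)=\max_{|g|\leq n}\om(g)$. Suppose that one of the following
holds:\\
{\rm (a)} $\liminf_n\om^\sharp(n)/\sqrt n=0$;\\
{\rm (b)} $\liminf_n\om^\sharp(n)/n=0$, and the finite conjugacy classes of
$G$ have bounded size;\\
{\rm (c)} $G$ has property {\rm (T)}.\\
Then the following are equivalent:\\
{\rm (i)} $\ell^1_\om(G)$ is $2$-weakly amenable;\\
{\rm (ii)} $\ell^1_\om(G)$ is $2k$-weakly amenable for every $k\geq1$;\\
{\rm (iii)} $G$ has a conjugation gap.\\
In case {\rm (c)}, these conditions always hold.
\end{thm}

\begin{proof}
Clearly (ii) implies (i), and (i) implies (iii) by Proposition \ref{P:split}.
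Assume (iii), and let $b\from G\to E$ be a cocycle with
$\|b(g)\|=O(\om(g))$. We must show that $b$ is a coboundary, and we may assume
that it is real.

(a) Subtracting medians and applying \eqref{E:poinc} to positive and negative
parts, we see that $d$ has closed range on $\ell^1(G)$. By the closed range
theorem, the same is true on $\ell^1(G)^{(2k)}$, and hence on the invariant
direct summand $E$. By Lemma \ref{L:slow}(i), $b$ agrees with a coboundary on
$S$, and therefore on $G$.

(b) Let $N$ be the union of the finite classes. The decomposition
$\ell^1(G)=\ell^1(N)\oplus\ell^1(G\setminus N)$ induces a decomposition
$E=E_0\oplus E_1$ into invariant bands. Write $b=b_0+b_1$ accordingly. By
\eqref{E:poinc}, $d$ is bounded below on $\ell^1(G\setminus N)$, and hence on
$E_1$. So $b_1$ is a coboundary by Lemma \ref{L:slow}(ii).

A finitely generated group has only finitely many subgroups of each finite
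index. Thus the centralizer $H$ of $N$ has finite index. It acts trivially on
$E_0$, so $b_0$ is additive on $H$. For $h\in H\setminus\{e\}$, this gives
$\lfloor n/|h|\rfloor\,\|b_0(h)\|=O(\om^\sharp(n))$, whence $b_0(h)=0$. So
$b_0$ takes finitely many values, and it is a coboundary by Theorem
\ref{T:BGM}.

(c) Here $b$ is a coboundary by Theorem \ref{T:BGM}. It remains to check that
(iii) holds. If $B$ is a finite subset of a class $O$, then the squared
distance from $1_B$ to the invariant vectors in $\ell^2(G)$ is at least
$\frac12\min(|B|,|O\setminus B|)$. Property (T) bounds this by a constant
multiple of $\sum_s\|s\cdot1_B-1_B\|_2^2$, which is \eqref{E:gap}.
\end{proof}

\section{Polynomial weights on finitely generated groups}\label{S:poly}

For $\alpha>0$, write $\ell^1_\alpha(G)$ for the Beurling algebra of the
weight $(1+|x|)^\alpha$. The following theorem is the non-commutative
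counterpart, for discrete groups, of \cite[Theorem 7.1(iii)]{S}.

\begin{thm}\label{T:poly}
Let $G$ be an infinite, finitely generated group, and let $\alpha>0$.\\
{\rm (i)} If $\alpha<1/2$, then $\ell^1_\alpha(G)$ is $2$-weakly amenable if
and only if $G$ has a conjugation gap.\\
{\rm (ii)} If $G$ is ICC, then all derivations of $\ell^1_\alpha(G)$ are inner
if and only if $G$ is not inner amenable. For $\alpha<1$, this is also
equivalent to $2$-weak amenability.\\
{\rm (iii)} If $G$ is amenable, then all derivations of $\ell^1_\alpha(G)$ are
inner if and only if the centre of $G$ has finite index. The algebra is
$2$-weakly amenable if and only if, in addition, $\alpha<1$.\\
{\rm (iv)} If $G$ is free of rank at least two, then $\ell^1_\alpha(G)$ is
$2$-weakly amenable if and only if $\alpha<1$.\\
{\rm (v)} If $G$ has property {\rm (T)}, then $\ell^1_\alpha(G)$ is $2$-weakly
amenable for every $\alpha$.
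\end{thm}

\begin{proof}
Parts (i), (ii) and (v) are cases of Theorems \ref{T:inner} and \ref{T:2wa}.

(iii) An amenable group has F{\o}lner sets in each infinite conjugacy class.
So a conjugation gap forces all classes to be finite, and then the centre has
finite index because $G$ is finitely generated. Conversely, if the centre has
finite index, then the classes have bounded size and \eqref{E:gap} holds. By
Theorems \ref{T:inner} and \ref{T:2wa} and Proposition \ref{P:split}, it only
remains to treat the case where the centre has finite index and
$\alpha\geq1$. The transfer gives a non-zero homomorphism $\chi\from G\to\Z$.
A weak$^*$ cluster point $\xi$ of point masses at distinct central elements is
a non-zero invariant vector in $E$. Then $b(g)=\chi(g)\xi$ is an unbounded
cocycle with $\|b(g)\|=O(|g|)$, and Proposition \ref{P:split} applies.

(iv) The group is ICC and is not inner amenable \cite{E}, so (ii) covers
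$\alpha<1$. Let $\alpha\geq1$, and choose a non-zero positive $\xi\in E$.
There is a cocycle $b$ taking the value $\xi$ at each free generator, and
$\|b(g)\|=O(|g|)$. The invariant functional $1\in\ell^\infty(G)$ vanishes on
the values of every coboundary, but not on $\xi$. Again Proposition
\ref{P:split} applies.
\end{proof}

We finish by showing that $M(G)$ is the right space in Theorem \ref{T:main}.

\begin{rem}\label{R:sharp}
Let $G=\langle t,r\mid r^2=e,\ rtr=t^{-1}\rangle$ be the infinite dihedral
group, with $S=\{e,t,t^{-1},r\}$, and let $0<\alpha\leq1$. For $R\geq1$, let
$f_R$ be the uniform probability measure on $\{t^{2j}r:|j|\leq R\}$. Then
$\|g\cdot f_R-f_R\|_1\leq2\min(1,|g|/R)$. On the support of
$\ad_{f_R}\delta_g$, the weight is at most $5\max(R,|g|)^\alpha$. Hence
$\|\ad_{f_R}\|\leq10$ on $\ell^1_\alpha(G)$.

Now let $\sigma\from G\to[1,\infty)$ be any function tending to infinity.
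Choose $R_n$ with $\|\sigma f_{R_n}\|_1\geq2^n$, and put
$f=\sum_n2^{-n}f_{R_n}$. Then $\ad_f$ is a derivation of $\ell^1_\alpha(G)$,
and $\sigma f$ is not summable. The class of $r$ is infinite, so any element
of $\ell^1(G)$ implementing $\ad_f$ agrees with $f$ on that class. Thus no
implementing function has a finite $\sigma$-moment.
\end{rem}

\end{document}
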